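\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{A short proof of transportation-cost inequalities for invariant measures of stochastic reaction-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the transportation-cost inequalities of Shang and Zhang for invariant measures of stochastic reaction-diffusion equations with multiplicative space-time white noise, in the $L^1$, $L^2$ and uniform metrics. The uniform norm of a stochastic convolution is estimated by summing a geometric series, and the drift is handled by positivity of a linear equation. The constants are no larger than the original ones. The inequality in the uniform metric turns out to need no more dissipativity than the one in $L^2$.
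\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{spde}
\left\{
\begin{aligned}
du(t,x)&=\tfrac12\partial_{xx}u(t,x)\,dt+b(u(t,x))\,dt+\sigma(u(t,x))\,W(dt,dx),\quad x\in[0,1],\\
u(t,0)&=u(t,1)=0,\qquad u(0,\cdot)=u_0 .
\end{aligned}\right.
\end{equation}
Here $b,\sigma:\mathbb R\to\mathbb R$ are measurable, and $u_0$ lies in the space $C_0$ of continuous functions on $[0,1]$ that vanish at both endpoints. The space-time white noise $W$ is defined on $(\Omega,\mathcal F,\mathbb P)$, and $(\mathcal F_t)$ is its augmented filtration.

For probability measures $\mu,\nu$ on a metric space $(X,d)$, let $W_p(\nu,\mu)$ be the infimum of $(\E\,d(\xi,\eta)^p)^{1/p}$ over all pairs with $\xi\sim\nu$ and $\eta\sim\mu$. Let $H(\nu|\mu)=\int\log\frac{d\nu}{d\mu}\,d\nu$, with the value $+\infty$ unless $\nu\ll\mu$.

\begin{definition}
The measure $\mu$ satisfies $T_p(C)$ on $(X,d)$ if $W_p(\nu,\mu)\le\sqrt{2CH(\nu|\mu)}$ for every probability measure $\nu$.
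\end{definition}

These inequalities yield Gaussian concentration \cite{L01}. Talagrand \cite{T96} proved $T_2$ for Gaussian measures. It was extended to Wiener space in \cite{FU04}, and to diffusions in \cite{DGW04}. For equation \eqref{spde} on a finite time interval, see Khoshnevisan and Sarantsev \cite{KS19} and Shang and Zhang \cite{SZ19}. Invariant measures were treated in \cite{DDG02,WZ06} for additive noise and the $L^2$ metric. Multiplicative noise and the uniform metric were reached by Shang and Zhang in \cite[Theorem 2.2]{SZ26}. That is the theorem we reprove, and we know of no other proof of it.

The proof in \cite{SZ26} bounds the uniform norm of a stochastic convolution by the factorization method, together with an inequality for $L^p$-valued stochastic integrals for all $p>2$. It then runs a contraction argument in the uniform norm, which requires an extra lower bound on the dissipativity. The drift is controlled by a nonlinear comparison theorem and an auxiliary third solution.

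We make three simplifications.
\begin{enumerate}
\item We cut the stochastic convolution at times approaching the endpoint geometrically. Each piece is a stochastic convolution followed by a stretch of heat flow, so its uniform norm is controlled by an $L^4$ norm. This replaces factorization, and only the exponent $4$ is needed.
\item The resulting bound involves the $L^4$ norm of the integrand, and $\|z\|_4^2\le\|z\|_2\|z\|_\infty$. The uniform norm therefore comes back only to the power $1/2$ and is absorbed with no smallness assumption. The second contraction argument and its threshold disappear.
\item The difference of two solutions solves a linear equation that preserves positivity. So it suffices to consider nonnegative forcing, and no third solution is needed when $\sigma$ is Lipschitz.
\end{enumerate}

Several ingredients are borrowed. The Girsanov coupling and the limit $T\to\infty$ come from \cite{DGW04,KS19} and are used as in \cite{SZ26}. Discarding a monotone drift once a sign is known is the idea of Shang, Zhai and Zhang \cite{SZZ26}. Positivity is classical (see \cite{DP93} and \cite[Lemma 4]{MN08}), and we prove it by the method of Donati-Martin and Pardoux \cite{DP93}. Li, Xiong and Yang \cite[Proposition 2.1]{LXY26} recently used the linear majorant of item 3 to obtain $L^1$ estimates and pathwise uniqueness. Lemma \ref{moment} rests on the case $p=4$ of the martingale type $2$ inequality in \cite[Proposition 6.2]{SZ26}; we prove it directly. Geometric decompositions are a standard device. What we add is their use in item 1, combined with item 2.

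Section \ref{s2} states the results. Section \ref{s3} treats stochastic convolutions, Section \ref{s4} treats the linear equation, and Section \ref{s5} proves the main theorem. The Appendix contains two elementary lemmas and compares our constants with those of \cite{SZ26}.

\section{Framework and main results}\label{s2}

Write $\|\cdot\|_p$ for the norm of $L^p([0,1])$, and $d_p(u,v)=\|u-v\|_p$ for $p=1,2,\infty$. The hypotheses are those of \cite{SZ26}.
\begin{itemize}
\item[\bf(H1)] $|\sigma(x)-\sigma(y)|\le L_\sigma|x-y|$ for all $x,y$.
\item[\bf(H2)] For some $\alpha>-\pi^2/2$, the function $b_\alpha(x):=b(x)+\alpha x$ is nonincreasing.
\item[\bf(H3)] $|\sigma(x)|\le K_\sigma$ for all $x$.
\item[\bf(S)] For some $u_0$, equation \eqref{spde} has a unique solution $u$, and the law $\mu_T$ of $u(T)$ converges weakly on $(C_0,d)$ to an invariant measure $\mu$ as $T\to\infty$.
\end{itemize}
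Uniqueness means pathwise uniqueness in the usual sense, which implies uniqueness in law.

Put $e_n(x)=\sqrt2\sin n\pi x$ and $\lambda_n=n^2\pi^2+2\alpha>0$. The Dirichlet semigroup $Q_t$ generated by $\frac12\partial_{xx}-\alpha$ has the nonnegative symmetric kernel
\[
q_t(x,y)=\sum_{n\ge1}e^{-\lambda_nt/2}e_n(x)e_n(y).
\]
Define
\begin{align*}
If(t,x)&=\int_0^t\!\!\int_0^1q_{t-s}(x,y)f(s,y)\,dy\,ds,\\
J\varphi(t,x)&=\int_0^t\!\!\int_0^1q_{t-s}(x,y)\varphi(s,y)\,W(ds,dy).
\end{align*}
A continuous adapted field $u$ solves \eqref{spde} exactly when $u=Q_tu_0+Ib_\alpha(u)+J\sigma(u)$; see \cite{W86}.

With $\alpha^-=\max(-\alpha,0)$, set
\[
F=2\sum_{n\text{ odd}}\frac1{\lambda_n},\qquad D=20\sqrt F\,e^{\alpha^-F^2},\qquad
A_1=\Big(\sum_{n\text{ odd}}\frac{8}{n^2\pi^2\lambda_n}\Big)^{1/2}.
\]
When $L_\sigma^2F<1$, also set
\[
A_2=\frac{\lambda_1^{-1/2}}{1-L_\sigma\sqrt F},\qquad A_\infty=2\sqrt F+L_\sigma^2DA_2 .
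\]

For the $L^1$ metric, (H1) can be replaced by continuity of the coefficients or by the following property.
\begin{itemize}
\item[\bf(C)] On any stochastic basis, equation \eqref{spde} with an added progressively measurable, square integrable drift $f(t,x)$ is solvable, and solutions with drifts $f^1\le f^2$ satisfy $u^1\le u^2$.
\end{itemize}

\begin{theorem}\label{main}
Assume (H2) and (H3), and assume (S) for the metric under consideration.
\begin{itemize}
\item[(i)] If (H1) holds, or $b$ and $\sigma$ are continuous, or (C) holds, then $\mu$ satisfies $T_1(K_\sigma^2A_1^2)$ on $(C_0,d_1)$.
\item[(ii)] If (H1) holds and $L_\sigma^2F<1$, then $\mu$ satisfies $T_2(K_\sigma^2A_2^2)$ on $(C_0,d_2)$.
\item[(iii)] If (H1) holds and $L_\sigma^2F<1$, then $\mu$ satisfies $T_2(K_\sigma^2A_\infty^2)$ on $(C_0,d_\infty)$.
\end{itemize}
\end{theorem}

\begin{remark}
Part (i) is stated in \cite{SZ26} with none of our three alternatives. Its proof there uses (C) without listing it as a hypothesis, and we know of no comparison theorem that supplies (C) for merely measurable $\sigma$. Theorem \ref{main}(i) covers every case in which that proof applies, and it needs no such input for Lipschitz $\sigma$ or for continuous coefficients. We do not prove (i) when all three alternatives fail.
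\end{remark}

We now recall the constants of \cite{SZ26}, where $F$ is called $F_2(\alpha)$. They are
\[
B_1=4K_\sigma^2A_1^2,\qquad
B_2=\frac{4K_\sigma^2\sum_{n\ge1}\lambda_n^{-1}}{(1-L_\sigma\sqrt F)^2},\qquad
B_\infty=\frac{4K_\sigma^2F}{(1-L_\sigma\sqrt{F_3})^2}.
\]
Here $F_3$ is the infimum, over $p>2$ and $\frac1{2p}<\theta<\frac14$, of
\begin{equation}\label{F3}
\alpha^{\frac1p-\frac12}\,\frac{\sin^2\pi\theta}{\pi^2}\,(2\pi)^{-\frac1p}\Big(1-\frac1p\Big)^{1-\frac1p}2^{2\theta-\frac12}\,\frac{p-1}{2\sqrt\pi}\,\Gamma\Big(\theta-\frac1{2p}\Big)^2\Gamma\Big(\frac12-2\theta\Big).
\end{equation}
Their condition $\alpha>\alpha_2^*$ for $d_2$ means $L_\sigma^2F<1$. Their condition $\alpha>\alpha_\infty^*$ for $d_\infty$ means $\alpha>0$ and $L_\sigma^2F_3<1$.

Our constants in (i) and (ii) are clearly at most $B_1/4$ and $B_2/4$. The next proposition shows that (iii) also contains the corresponding result of \cite{SZ26}. It plays no part in the proof of Theorem \ref{main}.

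\begin{proposition}\label{compare}
If $\alpha>0$ and $L_\sigma^2F_3<1$, then $L_\sigma^2F<1/9$ and $K_\sigma^2A_\infty^2\le B_\infty$.
\end{proposition}

\section{The uniform norm of a stochastic convolution}\label{s3}

In this section and the next, $W$ may be a white noise with respect to any filtration. Fix $T>0$. Call a progressively measurable field $\varphi$ on $[0,T]\times[0,1]$ \emph{admissible} if $\sup|\varphi|$ has moments of all orders.

We use two facts proved in the Appendix. First, the function $k(t):=\sup_x\|q_t(x,\cdot)\|_2^2$ satisfies
\begin{equation}\label{k}
k(t)\le e^{-2\alpha t}(4\pi t)^{-1/2},\qquad\int_0^\infty k(t)\,dt=F .
\end{equation}
Second, for admissible $\varphi$ and $m\in\{2,4\}$,
\begin{equation}\label{Lm}
\E\|J\varphi(t)\|_m^2\le(m-1)\int_0^tk(t-s)\,\E\|\varphi(s)\|_m^2\,ds .
\end{equation}

\begin{theorem}\label{sup}
For every $\alpha>-\pi^2/2$, every admissible $\varphi$ and every $t\le T$,
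\[
\E\|J\varphi(t)\|_\infty^2\le D\,\sup_{s\le T}\E\|\varphi(s)\|_4^2 .
\]
\end{theorem}

\begin{proof}
Let $S$ be the supremum on the right. Since $\int q_r(x,y)\,dy\le e^{-\alpha r}$, the Cauchy--Schwarz inequality gives
\[
|Q_rY|^2\le e^{-\alpha r}Q_r(Y^2)\le e^{-\alpha r}k(r)^{1/2}\|Y\|_4^2 .
\]
By \eqref{k}, it follows that
\begin{equation}\label{smooth}
\|Q_rY\|_\infty\le e^{-\alpha r}(4\pi r)^{-1/8}\|Y\|_4 .
\end{equation}

Put $r_0=\pi F^2/256$, $r_j=256^{-j}r_0$, $t_j=(t-r_j)^+$ and $t_{-1}=0$. The semigroup property gives, in $L^2(\Omega\times[0,1])$,
\[
J\varphi(t)=\sum_{j\ge0}Q_{r_j}Y_j,\qquad Y_j:=J\big(\varphi\one_{(t_{j-1},t_j]}\big)(t_j).
\]
(If $t_j=0$, then $Y_j=0$.) By \eqref{Lm} and \eqref{k}, we have $\E\|Y_0\|_4^2\le3SF$. For $j\ge1$,
\[
\E\|Y_j\|_4^2\le3S\int_0^{r_{j-1}-r_j}k(r)\,dr\le3S\,e^{2\alpha^-(r_{j-1}-r_j)}(r_{j-1}/\pi)^{1/2}.
\]
Apply \eqref{smooth} to each term of the series. Since $r_j^{-1/8}r_{j-1}^{1/4}=2^{2-j}r_0^{1/8}$, we obtain
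\begin{align*}
\big(\E\|J\varphi(t)\|_\infty^2\big)^{1/2}
&\le\sqrt{3S}\,e^{\alpha^-r_0}(4\pi)^{-1/8}\Big(F^{1/2}r_0^{-1/8}+4\pi^{-1/4}r_0^{1/8}\Big)\\
&=4\sqrt{3S}\,e^{\alpha^-r_0}\Big(\frac F{2\pi}\Big)^{1/4}.
\end{align*}
Now square, and use $48/\sqrt{2\pi}<20$ and $2r_0\le F^2$.
\end{proof}

\section{Dependence of a linear equation on its control}\label{s4}

Let $c,g,f$ be progressively measurable fields on $[0,T]\times[0,1]$. Assume that $c$ is bounded and nonnegative, that $|g|\le L_\sigma$, and that $\int_0^T\|f(s)\|_2^2\,ds$ is bounded by a constant. Consider the equation
\begin{equation}\label{lin}
z=I(f-cz)+J(gz).
\end{equation}
The field $If$ is bounded and continuous. The usual Picard iteration \cite[Chapter 3]{W86} therefore gives a unique continuous solution $z=z[f]$. It is admissible and linear in $f$. Write $\tn f^2=\E\int_0^T\|f(s)\|_2^2\,ds$.

\begin{theorem}\label{linear}
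We have $\E\|z(T)\|_1\le A_1\tn f$. If $L_\sigma^2F<1$, then also
\[
\big(\E\|z(T)\|_2^2\big)^{1/2}\le A_2\tn f,\qquad
\big(\E\|z(T)\|_\infty^2\big)^{1/2}\le A_\infty\tn f .
\]
\end{theorem}

\begin{proof}
\textbf{Step 1.} We show that $f\ge0$ implies $z\ge0$.

Expand $W=\sum_je_jW_j$ in independent Brownian motions $W_j$. Define $J_n$ and $z_n$ by keeping only the terms $j\le n$. Then $z_n$ is the variational solution, in $H_0^1\subset L^2$, of
\[
dz_n=\big(\tfrac12\partial_{xx}z_n-(\alpha+c)z_n+f\big)\,dt+\sum_{j\le n}g\,e_j\,z_n\,dW_j,\qquad z_n(0)=0 .
\]
Apply It\^o's formula to the squared norm of the negative part $z_n^-$, as in the proof of \cite[Theorem 2.1]{DP93}. The contributions of $\partial_{xx}$, $c$ and $f$ are nonpositive, and $e_j^2\le2$. Thus
\[
\E\|z_n^-(t)\|_2^2\le(2|\alpha|+2nL_\sigma^2)\int_0^t\E\|z_n^-(s)\|_2^2\,ds,
\]
and so $z_n\ge0$.

The bound \eqref{Lm} with $m=2$ also holds for $J_n$. Hence $\delta_n(t)=\E\|z_n(t)-z(t)\|_2^2$ satisfies
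\[
\delta_n(t)\le3\sum_{j>n}\E\int_0^t\big\|Q_{t-s}\big(g(s)z(s)e_j\big)\big\|_2^2\,ds+C\int_0^t\frac{\delta_n(s)}{\sqrt{t-s}}\,ds,
\]
with $C$ independent of $n$. The sum is a tail of the series for $\E\|J(gz)(t)\|_2^2$, so it tends to $0$ boundedly on $[0,T]$. Gronwall's lemma gives $\delta_n(t)\to0$, whence $z\ge0$.

\textbf{Step 2.} By linearity and Step 1, $|z[f]|\le z[|f|]$. We may therefore assume $f\ge0$. Then $cz\ge0$, and \eqref{lin} gives
\begin{equation}\label{key}
0\le z\le If+J(gz).
\end{equation}
All three estimates follow from \eqref{key}.

\emph{The $L^1$ norm.} The term $J(gz)$ has mean zero, and $\int_0^\infty\|Q_r1\|_2^2\,dr=A_1^2$ by Parseval's identity. Hence
\begin{equation}\label{L1}
\E\|z(T)\|_1\le\E\int_0^T\langle Q_{T-s}1,f(s)\rangle\,ds\le A_1\tn f .
\end{equation}

For $m=2,\infty$, put $N_m=\sup_{t\le T}(\E\|z(t)\|_m^2)^{1/2}$. Both numbers are finite because $z$ is admissible.

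\emph{The $L^2$ norm.} The operator norm of $Q_r$ on $L^2$ is $e^{-\lambda_1r/2}$, so $\E\|If(t)\|_2^2\le\lambda_1^{-1}\tn f^2$. Together with \eqref{Lm}, this gives
\[
N_2\le\lambda_1^{-1/2}\tn f+L_\sigma\sqrt F\,N_2 .
\]
That is, $N_2\le A_2\tn f$.

\emph{The uniform norm.} By Cauchy--Schwarz and \eqref{k}, $\E\|If(t)\|_\infty^2\le F\tn f^2$. Moreover,
\[
\E\|z(s)\|_4^2\le\E\big[\|z(s)\|_2\|z(s)\|_\infty\big]\le N_2N_\infty .
\]
Theorem \ref{sup} now yields
\[
N_\infty\le\sqrt F\,\tn f+L_\sigma\sqrt{DN_2N_\infty}\le\sqrt F\,\tn f+\tfrac12L_\sigma^2DN_2+\tfrac12N_\infty .
\]
Therefore $N_\infty\le2\sqrt F\,\tn f+L_\sigma^2DN_2\le A_\infty\tn f$.
\end{proof}

\section{Proof of the main result}\label{s5}

We quote two standard facts. The first is Girsanov's theorem with its entropy identity, for the filtration generated by $W$.

\begin{lemma}[{see \cite[Lemma 3.1]{KS19}}]\label{girs}
Let $\widetilde{\mathbb P}$ be a probability measure on $\mathcal F_T$ with $H(\widetilde{\mathbb P}|\mathbb P)<\infty$. There is a progressively measurable field $h$ such that $\widetilde W=W-h\,dt\,dx$ is an $(\mathcal F_t)$-white noise on $[0,T]$ under $\widetilde{\mathbb P}$, and
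\[
\widetilde\E\int_0^T\|h(s)\|_2^2\,ds=2H(\widetilde{\mathbb P}|\mathbb P).
\]
\end{lemma}

\begin{lemma}[{\cite[Lemma 2.2]{DGW04}}]\label{closed}
On a complete separable metric space, a weak limit of probability measures satisfying $T_p(C)$ satisfies $T_p(C)$.
\end{lemma}

For $d_1$ and $d_2$, we apply Lemma \ref{closed} in $L^1$ and $L^2$, which contain $C_0$ as a Borel subset.

\begin{proof}[Proof of Theorem \ref{main}]
Let $(d,p,A)$ be $(d_1,1,A_1)$, $(d_2,2,A_2)$ or $(d_\infty,2,A_\infty)$, according to the part being proved. By (S) and Lemma \ref{closed}, it suffices to show that each $\mu_T$ satisfies $T_p(K_\sigma^2A^2)$.

\textbf{Step 1: the coupling.} Take $\nu$ with $H(\nu|\mu_T)<\infty$. Define $d\widetilde{\mathbb P}=\frac{d\nu}{d\mu_T}(u(T))\,d\mathbb P$, so that $H(\widetilde{\mathbb P}|\mathbb P)=H(\nu|\mu_T)$. Let $h$ and $\widetilde W$ be as in Lemma \ref{girs}. Since $u$ is adapted, $u=\Phi(W)$ for a measurable nonanticipating map $\Phi$. Set $v=\Phi(\widetilde W)$.

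We now work under $\widetilde{\mathbb P}$, and $J$ and $\tn\cdot$ refer to $\widetilde W$ and $\widetilde{\mathbb P}$. The field $v$ solves \eqref{spde} with noise $\widetilde W$. The field $u$ solves the same equation with the added drift $f=\sigma(u)h$. Also $u(T)\sim\nu$, $v(T)\sim\mu_T$, and $\tn f^2\le2K_\sigma^2H(\nu|\mu_T)$. So it is enough to prove
\begin{equation}\label{goal}
\big(\widetilde\E\,d(u(T),v(T))^p\big)^{1/p}\le A\tn f .
\end{equation}

\textbf{Step 2: linearization.} Assume (H1). Put $w=u-v$ and
\[
c=-\frac{b_\alpha(u)-b_\alpha(v)}{w}\ge0,\qquad g=\frac{\sigma(u)-\sigma(v)}{w},
\]
with $c=g=0$ where $w=0$. Then $|g|\le L_\sigma$ and $w=I(f-cw)+J(gw)$. This is \eqref{lin}, except that $c$ and $\int_0^T\|f\|_2^2\,ds$ may be unbounded. We deal with this by stopping, and by moving the large values of $c$ into the control.

For $n>2\|u_0\|_\infty$, let
\[
\tau_n=T\wedge\inf\Big\{t:\|u(t)\|_\infty+\|v(t)\|_\infty+\int_0^t\|f(s)\|_2^2\,ds\ge n\Big\}.
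\]
The monotone function $b_\alpha$ is locally bounded, so $|cw|$ is bounded by a constant on $[0,\tau_n]$. Let $z_m$ solve \eqref{lin} with $c$ and $f$ replaced by
\[
c_m=c\one_{\{c\le m\}},\qquad f_m=\big(f-cw\one_{\{c>m\}}\big)\one_{[0,\tau_n]} .
\]
On $[0,\tau_n]$ we have $f_m-c_mw=f-cw$, so $w$ and $z_m$ solve the same linear equation there. They coincide on $[0,\tau_n]$, by \eqref{Lm} and Gronwall's lemma applied to $\widetilde\E[\one_{\{t\le\tau_n\}}\|w(t)-z_m(t)\|_2^2]$. Theorem \ref{linear} then gives
\[
\Big(\widetilde\E\big[d(u(T),v(T))^p\,\one_{\{\tau_n=T\}}\big]\Big)^{1/p}\le A\tn{f_m}\le A\tn f+A\,\tn{cw\one_{\{c>m\}}\one_{[0,\tau_n]}} .
\]
The last term tends to $0$ as $m\to\infty$, by bounded convergence. Almost surely $\tau_n=T$ for all large $n$, so \eqref{goal} follows. This proves all three parts under (H1).

\textbf{Step 3: part (i) without (H1).} Suppose first that (C) holds. Here we follow \cite{SZ26}. Let $\bar u$ be a solution with added drift $f^+$. Then $\bar u\ge u$ and $\bar u\ge v$. Subtract the equations, drop the nonpositive differences of $b_\alpha$, and take expectations. This gives
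\[
\widetilde\E|u-v|\le\widetilde\E(\bar u-u)+\widetilde\E(\bar u-v)\le\widetilde\E\,If^-+\widetilde\E\,If^+=\widetilde\E\,I|f| .
\]
Now \eqref{goal} follows as in \eqref{L1}.

Suppose instead that $b$ and $\sigma$ are continuous. Freeze $\sigma$ and $b_\alpha$ outside $[-n,n]$ and mollify. This produces Lipschitz functions $\sigma_n\to\sigma$ and $\beta_n\to b_\alpha$, locally uniformly, with $|\sigma_n|\le K_\sigma$ and $\beta_n$ nonincreasing. Let
\[
u_n=Q_tu_0+I\beta_n(u_n)+Z_n,\qquad Z_n=J\sigma_n(u_n).
\]
Since $A_1$ involves no Lipschitz constant, Steps 1 and 2 show that the law of $u_n(T)$ satisfies $T_1(K_\sigma^2A_1^2)$. By Lemma \ref{closed}, it remains to show that $u_n\to u$ in law. This is the usual compactness argument (compare \cite{GG94}).

By Kolmogorov's criterion, $(Z_n)$ is tight in $C([0,T]\times[0,1])$. Put $R_n=\|u_0\|_\infty+\sup|Z_n|$. The field $y=u_n-Z_n$ solves, path by path,
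\[
\partial_ty=\tfrac12\partial_{xx}y-\alpha y+\beta_n(y+Z_n).
\]
The last term is at most $\beta_n(0)$ where $y\ge R_n$, and at least $\beta_n(0)$ where $y\le-R_n$. The maximum principle gives $|y|\le e^{|\alpha|T}(R_n+T|\beta_n(0)|)$. Hence $\sup|\beta_n(u_n)|$ is bounded in probability. The operator $I$ maps bounded sets of $L^\infty$ to relatively compact sets of continuous functions, so $(u_n)$ is tight, for every $T$. Because the coefficients converge locally uniformly to continuous limits, every limit law solves the martingale problem for \eqref{spde}. It is thus the law of a solution, and by uniqueness it is the law of $u$.
\end{proof}

\section{Appendix}

\begin{lemma}
The function $k$ satisfies \eqref{k}.
\end{lemma}

\begin{proof}
The inequality follows from $q_t(x,y)\le e^{-\alpha t}(2\pi t)^{-1/2}e^{-(x-y)^2/(2t)}$. For the identity, put $\rho=e^{-\pi^2t}$. Then
\[
\|q_t(x,\cdot)\|_2^2=e^{-2\alpha t}\sum_{n\ge1}\rho^{n^2}(1-\cos2n\pi x).
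\]
Jacobi's triple product formula reads
\[
1+2\sum_{n\ge1}\rho^{n^2}\cos2n\pi x=\prod_{j\ge1}(1-\rho^{2j})\big(1+2\rho^{2j-1}\cos2\pi x+\rho^{4j-2}\big).
\]
Each factor is positive and is smallest at $x=1/2$. Hence $k(t)=\|q_t(\frac12,\cdot)\|_2^2=2\sum_{n\text{ odd}}e^{-\lambda_nt}$, whose integral is $F$.
\end{proof}

\begin{lemma}\label{moment}
Inequality \eqref{Lm} holds for admissible $\varphi$ and $m\in\{2,4\}$.
\end{lemma}

\begin{proof}
For $m=2$, use It\^o's isometry and the symmetry of $q$. For $m=4$, fix $t$, and for $r\le t$ put
\[
M_r(x)=\int_0^r\!\!\int_0^1q_{t-s}(x,y)\varphi(s,y)\,W(ds,dy),\qquad
a_s(x)=\int_0^1q_{t-s}(x,y)^2\varphi(s,y)^2\,dy .
\]
The symmetric kernel $q_{t-s}^2$ has row integrals at most $k(t-s)$. By Schur's test, $\|a_s\|_2\le k(t-s)\|\varphi(s)\|_4^2$.

Apply It\^o's formula to $M_r(x)^4$ and integrate in $x$. The stochastic Fubini theorem applies, because all moments of $M_r(x)$ are bounded in $(r,x)$. For $\eta>0$, it follows that $X_r=\eta+\|M_r\|_4^4$ is a continuous square integrable martingale plus a drift of rate
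\[
6\int_0^1M_r(x)^2a_r(x)\,dx\le6\sqrt{X_r}\,\|a_r\|_2 .
\]
The square root is concave, so a second use of It\^o's formula gives
\[
\E\sqrt{X_t}\le\sqrt\eta+3\,\E\int_0^t\|a_s\|_2\,ds .
\]
Let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{compare}]
With $\kappa=\sqrt{2\alpha}$, the partial fraction expansion of $\tanh$ gives $F=\tanh(\kappa/2)/(2\kappa)$. Since $s/\sqrt{1+s^2}\le\tanh s\le\min(s,1)$, we get
\begin{equation}\label{Fb}
\lambda_1^{-1/2}\le2F,\qquad F\le\min\big(\tfrac14,(8\alpha)^{-1/2}\big).
\end{equation}

We claim that $F_3\ge9F$. Applying the two upper bounds in \eqref{Fb} to $F=F^{2/p}F^{1-2/p}$ gives $\alpha^{1/p-1/2}\ge2^{3/2+1/p}F$. We also use the elementary bounds
\[
\sin\pi\theta\ge2\sqrt2\,\theta,\qquad \pi^{-1/p}2^{2\theta}\ge(2/\pi)^{1/2},\qquad(1-1/p)^{1-1/p}\ge2^{-1/2},
\]
together with $p-1\ge p/2$ and $\Gamma(s)=\Gamma(1+s)/s\ge0.88/s$. Put $x=1/(2p\theta)$ and $y=4\theta$, both in $(0,1)$. Then \eqref{F3} is at least
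\[
\frac{8(0.88)^3}{\pi^3}\cdot\frac{(p/2)\,\theta^2}{(\theta-\frac1{2p})^2(\frac12-2\theta)}\,F
=\frac{8(0.88)^3}{\pi^3}\cdot\frac{2F}{x(1-x)^2\,y(1-y)} .
\]
Since $x(1-x)^2\le4/27$ and $y(1-y)\le1/4$, this is at least $432(0.88)^3\pi^{-3}F>9F$, which proves the claim.

Let $\varepsilon=L_\sigma\sqrt F$ and $\gamma=L_\sigma\sqrt{F_3}<1$. By the claim, $\varepsilon\le\gamma/3<1/3$. As $\alpha>0$, we have $D=20\sqrt F$. Using \eqref{Fb} and $\gamma(1-\gamma)\le1/4$, we conclude that
\[
\frac{A_\infty}{\sqrt F}\le2+\frac{40\varepsilon^2}{1-\varepsilon}\le2+8\gamma^2\le2+\frac{2\gamma}{1-\gamma}=\frac2{1-\gamma}.
\]
This is the inequality $K_\sigma^2A_\infty^2\le B_\infty$.
\end{proof}

\end{document}
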